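\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\TT{\mathcal T}
\newcommand\lev{\operatorname{lev}}
\newcommand\lo{W_{\mathrm{lo}}}
\newcommand\hi{W_{\mathrm{hi}}}

\title[Optimal tame combings]{Optimal tame combings for Thompson's group $F$ and the solvable Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to an additive constant, the smallest radial tameness function of a 1-combing for the standard presentations of Thompson's group $F$ and of the groups $BS(1,p)$ with $p\ge2$. It is $\frac43q$ for $F$ and $\frac{p+3}{4}q$ for $BS(1,p)$. The coefficients previously known were $4$ and, for $p\ge3$, $4(\lfloor p/2\rfloor+2)$. With other generating sets, we show that $BS(1,p)$ admits the function $q+C$, and that $F$ admits $(1+\delta)q+C$ for any prescribed $\delta>0$.
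\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find out how tame a combing of Thompson's group $F$, or of a solvable Baumslag--Solitar group, can be.

Tame 1-combings were introduced by Mihalik and Tschantz \cite{MT}. Hermiller and Meier \cite{HM} measured their tameness by a radial tameness function $\rho$: a combing path which is at level $q$ has not yet been above level $\rho(q)$. They proved that the function $\rho(q)=q$ characterizes Cannon's almost convexity \cite{Cannon}, and that the existence of a linear $\rho$ is a quasi-isometry invariant. The best coefficient of a linear $\rho$ therefore measures how far a Cayley graph is from being almost convex.

Consider the standard presentations
\begin{align*}
F&=\langle x_0,x_1\mid [x_0x_1^{-1},x_0^{-1}x_1x_0],\ [x_0x_1^{-1},x_0^{-2}x_1x_0^2]\rangle,\\
BS(1,p)&=\langle a,t\mid tat^{-1}=a^p\rangle .
\end{align*}
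The first is not almost convex \cite{CT}, nor even minimally almost convex \cite{BelkBux}. For $p\ge2$ the group $BS(1,p)$ is not almost convex for any finite generating set \cite{MS}. Nevertheless, Cleary, Hermiller, Stein and Taback \cite[Theorems 5.4 and 6.1]{CHST} constructed a 1-combing of $F$ with $\rho(q)=4q+45$, and for $p\ge3$ a 1-combing of $BS(1,p)$ with a linear $\rho$ of coefficient $4(\lfloor p/2\rfloor+2)$. They also ruled out $\rho(q)=q+C$ for $BS(1,p)$ when $p\ge8$ \cite[Theorem 7.1]{CHST}. Brittenham and Hermiller \cite{BH} later proved an intrinsic version of the linear bound for $F$. As far as we know, these coefficients have not been improved, and $q+C$ had not been excluded for $F$.

We show that the smallest radial tameness functions for the standard presentations are
\[
\tfrac43\,q+O(1)\quad\text{for }F,\qquad\qquad
\tfrac{p+3}{4}\,q+O(1)\quad\text{for }BS(1,p),\ p\ge2 .
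\]
Theorems~\ref{thm:F} and~\ref{thm:BS} provide combings with these functions, and Theorem~\ref{thm:lower} shows that no combing does better. The constructions also apply to certain other generating sets. They then give $q+C$ for $BS(1,p)$ (Theorem~\ref{thm:BS}) and coefficients arbitrarily close to $1$ for $F$ (Theorem~\ref{thm:Fother}). We do not compute the additive constants.

The combing of $F$ in \cite{CHST} is controlled by the number of carets in a tree pair diagram, which determines word length only within a factor of $4$. We work instead in the Stein--Farley cube complex \cite{Stein,Farley}. We extend the word length formula to this complex and lower one of its weights from $4$ to $3$. The modified function turns out to be monotone, up to a bounded error, along a combing of the cube complex. We then push that combing into the Cayley complex, losing only the factor $4/3$.

Section~\ref{sec:tame} contains definitions, two general lemmas, and the consequences of our results for the hierarchy of tameness conditions. Section~\ref{sec:F} describes the cube complex and the length formula. We comb the cube complex in Section~\ref{sec:comb} and the Cayley complex of $F$ in Section~\ref{sec:push}. Section~\ref{sec:BS} treats $BS(1,p)$, and Section~\ref{sec:lower} proves the lower bounds.

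\section{Combings and tameness functions}\label{sec:tame}

Throughout, the constants $C$ and $O(1)$ depend only on the presentation and on the auxiliary complexes and parameters that have been fixed. The value of $C$ may change from line to line.

\subsection{Definitions}
Let $X$ be the Cayley complex of a finite presentation of a group $G$ with generating set $A$. Write $\epsilon$ for the identity and $l_A$ for word length. We use the \emph{level} function $\lev\colon X\to\Q$ of \cite[Definition 2.1]{CHST}. It equals $l_A$ on vertices. On an open cell it equals the average of $l_A$ over the vertices of the cell, plus a constant between $0$ and $1$.

\begin{definition}
A \emph{weak 1-combing} of a 2-complex $Z$ with base vertex $o$ is a continuous map $\Psi\colon Z^1\times[0,1]\to Z$ with $\Psi(x,0)=o$ and $\Psi(x,1)=x$. It is a \emph{1-combing} if also $\Psi(Z^0\times[0,1])\subseteq Z^1$. A function $\rho\colon\Q_{\ge0}\to\R_{\ge0}$ is a \emph{radial tameness function} for a 1-combing of $X$ based at $\epsilon$ if
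\[
\lev\Psi(x,t)\le q\quad\Longrightarrow\quad\lev\Psi(x,s)\le\rho(q)\qquad\text{whenever }s<t .
\]
\end{definition}

Given $f\colon Z\to\R$ and $\kappa\ge1$, we call $\Psi$ \emph{$\kappa$-tame for $f$} if there is a constant $C$ such that $f(\Psi(x,s))\le\kappa f(\Psi(x,t))+C$ for all $x$ and all $s\le t$. This property is unaffected by bounded changes to $f$. A 1-combing which is $\kappa$-tame for $\lev$ has radial tameness function $\kappa q+C$.

\subsection{Transferring combings and filling loops}

\begin{lemma}\label{lem:transfer}
Let $G$ act on a combinatorial 2-complex $Z$, freely on the cells and with finitely many orbits of cells. Let $f\colon Z\to\R$ have uniformly bounded oscillation on closed cells, and suppose that $Z$ has a weak 1-combing based at $o$ which is $\kappa$-tame for $f$. Suppose also that $0<c_1\le c_2$ and
\[
c_1l_A(g)-C\le f(go)\le c_2l_A(g)+C\qquad(g\in G).
\]
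Then every finite presentation of $G$ on $A$ has a 1-combing with radial tameness function $\kappa\frac{c_2}{c_1}q+O(1)$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the given combing. Since $X$ is simply connected and $Z$ is connected, there are equivariant cellular maps $\pi\colon Z\to X$ and $j\colon X^1\to Z^1$ with $\pi(o)=\epsilon$ and $j(\epsilon)=o$. There is also an equivariant homotopy from $\pi j$ to the inclusion of $X^1$ in $X$. By cocompactness, the level varies by a bounded amount along each track of this homotopy, and
\[
c_1\lev\pi(z)-C\le f(z)\le c_2\lev\pi(z)+C\qquad(z\in Z).
\]
Following $\pi\Theta(j(x),\cdot)$ by the track of $x$ thus gives a weak 1-combing of $X$ which is $\kappa c_2/c_1$-tame for $\lev$.

The path to a vertex can be pushed into $X^1$ by a homotopy which fixes its ends and keeps each point in its closed cell. Insert these homotopies at the two ends of the family of paths belonging to each edge, and restore the condition $\Psi(x,1)=x$ by appending a slide along that edge. Only the additive constant is affected.
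\end{proof}

\begin{lemma}\label{lem:fill}
Let $\rho$ be a radial tameness function for a 1-combing of $X$, and let $\gamma$ be an edge loop whose vertices have length at most $q-1$. Then $\gamma$ bounds a cellular 2-chain whose vertices have length at most $\max\{q,\rho(q)\}+C$.
\end{lemma}

\begin{proof}
The combing paths to the points of $\gamma$ form a null-homotopy on which the level is at most $\max\{q,\rho(q)\}$. So $\gamma$ is null-homologous in the smallest subcomplex containing this null-homotopy.
\end{proof}

\subsection{The hierarchy of tameness conditions}
In \cite[Section 2.3]{CHST} the condition $\rho(q)=q+C$ is placed between almost convexity and linear tameness. By Theorem~\ref{thm:lower} it fails for the standard presentations of $F$ and of every $BS(1,p)$ with $p\ge2$. By Theorem~\ref{thm:BS} it holds for another presentation of $BS(1,p)$. Hence this condition depends on the generating set. In view of \cite{MS}, it does not imply that the group is almost convex for some generating set.

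In an infinite group every radial tameness function satisfies $\rho(q)\ge q-O(1)$. So for both $F$ and $BS(1,p)$, the infimum of the coefficients over all finite presentations is exactly $1$. For $BS(1,p)$ it is attained. We have not been able to decide whether some finite presentation of $F$ admits $\rho(q)=q+C$.

\section{Thompson's group $F$ and its cube complex}\label{sec:F}

We regard $F$ as a group of homeomorphisms of $[0,1]$ under composition; see \cite{CFP} for background. An element has a reduced tree pair diagram $(\Phi,T)$ with domain tree $\Phi$ and range tree $T$. If $U_1,\dots,U_4$ denote subtrees, right multiplication by $x_0^{-1}$ and by $x_1^{-1}$ changes a domain tree $(U_1(U_2(U_3U_4)))$ into
\begin{equation}\label{eq:rot}
((U_1U_2)(U_3U_4))\qquad\text{and}\qquad(U_1((U_2U_3)U_4)),
\end{equation}
respectively.

\subsection{The cube complex}
The following complex is due to Stein \cite{Stein} and Farley \cite{Farley}; see also \cite{Zar}.

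A \emph{foot} is an increasing piecewise linear map $\phi$ of $[0,1]$ onto a subinterval with dyadic endpoints, with finitely many breakpoints, all dyadic, and with slopes powers of $2$. It is \emph{flat} if it is affine with image of the form $[i2^{-n},(i+1)2^{-n}]$. \emph{Splitting} $\phi$ replaces it by the two feet $s\mapsto\phi(s/2)$ and $s\mapsto\phi((s+1)/2)$. The inverse operation is \emph{merging}. The halves of a flat foot are flat.

A vertex of the complex $Y$ is a finite sequence of feet whose images tile $[0,1]$ from left to right. Any two consecutive feet can be merged, and a set of $d$ pairwise disjoint merges at a vertex spans a $d$-cube. The vertices with one foot are the elements of $F$. The group acts by composition on the left. It acts freely on the cubes, and transitively on the vertices with a given number of feet. Hence the subcomplex $Y_K$ spanned by the vertices with at most $K$ feet has finitely many orbits of cubes.

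Given a vertex $y$, split nonflat feet until none remain. The splittings are recorded by a forest $\Phi(y)$, which has one tree for each foot of $y$. The images of the resulting flat feet are the leaves of a tree $T(y)$ of dyadic intervals. For $y\in F$ this is the reduced tree pair diagram.

A \emph{gap} of $y$ is the common endpoint of two consecutive leaves. Each gap is the midpoint of exactly one caret of $T(y)$, with which we identify it. Either it separates two trees of $\Phi(y)$, in which case it is \emph{open}, or it corresponds to a caret of $\Phi(y)$. We write $v^+$ for the gap following $v$.

\begin{definition}
Each gap $v$ carries three labels.
\begin{enumerate}
\item $\beta(v)=L$ if $v$ is on the left side of $T$, the root included; $\beta(v)=R$ if it is any other caret on the right side of $T$; and $\beta(v)=I$ otherwise.
\item $\tau(v)=L$ if $v$ is a caret on the left side of the first tree of $\Phi$; $\tau(v)=R$ if it is any other caret on the right side of the last tree; and $\tau(v)=I$ otherwise. In particular, open gaps have $\tau=I$.
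\item Call a caret of $T$ with $\beta=I$, or of $\Phi$ with $\tau=I$, \emph{interior}. Then $\nu(v)=1$ if the leaf following $v$ is the left child of an interior caret in $T$ or in $\Phi$, and $\nu(v)=0$ otherwise.
\end{enumerate}
\end{definition}

There are two kinds of \emph{reduction}. Splitting a nonflat foot removes a root caret $v$ from $\Phi$, and we say that it \emph{opens} $v$. Merging two flat feet into a flat foot removes a caret $v$ from $T$, and we say that it \emph{deletes} the open gap $v$. Every edge of $Y$ is a reduction in one of its two directions.

\begin{lemma}\label{lem:local}
Opening $v$ sets $\tau(v)=I$ and preserves $\beta(v)$ and $\nu(v)$. A reduction at $v$ preserves all labels of the other gaps, with one possible exception: if the gap $u$ preceding $v$ is open, then $\nu(u)$ may drop from $1$ to $0$.
\end{lemma}

\begin{proof}
The statements about $\beta$ and $\tau$ follow from the definitions. Opening $v$ affects $\nu$ only if the left child of $v$ in $\Phi$ is a leaf. Then $u$ is open, and the leaf following it ceases to be a left child in $\Phi$. When $v$ is deleted, $u$ is open and the leaf following it takes the place of the caret $v$. If this new leaf is the left child of an interior caret, then $v$ was interior, so $\nu(u)$ was already $1$.
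\end{proof}

\subsection{Word length}
Call a gap of a tree pair diagram \emph{idle} if it has $\beta=\tau=R$ and $\nu=0$, and some later gap has $\beta=I$ or $\tau=I$. In a reduced diagram, the last condition says only that the gap is not the last one. For $g\in F$, counting carets in both trees of the reduced diagram, put
\begin{align*}
N_0(g)&=\#\{\text{nonroot left carets}\}+2\,\#\{v:\beta(v)\ne L,\ \tau(v)\ne L,\ \nu(v)=1\},\\
N_1(g)&=\#\{\text{interior carets}\}+2\,\#\{\text{idle gaps}\}.
\end{align*}
The word length with respect to $\{x_0,x_1\}$ is
\begin{equation}\label{eq:length}
l(g)=N_0(g)+N_1(g).
\end{equation}
This is the formula of Horak, Stein and Taback \cite{HST}, as stated in \cite[Lemma 3.2]{CHST}, with the terms regrouped. Equivalent formulas had been found by Fordham \cite{Fordham}, Guba \cite{Guba}, and Belk and Brown \cite{BelkBrown}.

Fix an integer $m\ge1$. Let $\|g\|$ be the least weight of a word representing $g$, where $x_0^{\pm1}$ has weight $m$ and $x_1^{\pm1}$ has weight $1$. For the standard presentation only $m=1$ is needed, and then the next lemma is just \eqref{eq:length}.

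\begin{lemma}\label{lem:weighted}
$\|g\|=mN_0(g)+N_1(g)$.
\end{lemma}

\begin{proof}
Adding or removing a pair of carets at the last leaf changes neither $N_0$ nor $N_1$. So we may assume that $\Phi$ has at least three carets on its right side. Call the first two $u$ and $v$, so that $u$ is the root, and apply \eqref{eq:rot}.

Multiplication by $x_0^{-1}$ creates one nonroot left caret and changes $\tau(v)$ from $R$ to $L$. If $\beta(v)\ne L$ and $\nu(v)=1$, this also removes $2$ from $N_0$. Apart from pairs at the last leaf, only the pair $u$ can cancel. In that case $u$ is the first gap, $\beta(v)=L$, and the cancellation removes $2$ from $N_0$. Thus $N_0$ changes by $\pm1$. Also $N_1$ drops by $2$ if $v$ is idle, and is unchanged otherwise.

Multiplication by $x_1^{-1}$ changes $\tau(v)$ from $R$ to $I$, and changes $\nu$ at most at $u$, where $\tau=L$. Apart from pairs at the last leaf, only the pair $v$ can cancel. In that case $\beta(v)=I$ and $\nu(v)=0$, and again $\nu$ changes at most at $u$. Thus $N_0$ is unchanged. If $v$ is idle, $N_1$ drops by $1$.

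Every word for $g$ therefore contains at least $N_0(g)$ letters $x_0^{\pm1}$, and so $\|g\|\ge l(g)+(m-1)N_0(g)$. Conversely, for $g\ne\epsilon$ choose a letter $s$ with $l(gs)=l(g)-1$, taking $s=x_1^{\pm1}$ if possible. If this is impossible, then $v$ is not idle, so $N_1(gs)\ge N_1(g)$ and $N_0(gs)=N_0(g)-1$. By induction, some geodesic word for $g$ has exactly $N_0(g)$ letters $x_0^{\pm1}$.
\end{proof}

\subsection{Two functions on the cube complex}
Define the \emph{cost} $c(v)$ of a gap by the table
\[
\begin{array}{c|ccc}
 &\tau=L&\tau=I&\tau=R\\ \hline
\beta=L&2m&m+1&m\\
\beta=I&m+1&2+2m\nu&1+2m\nu\\
\beta=R&m&1+2m\nu&2+2(m-1)\nu
\end{array}
\]
A gap is \emph{heavy} if $\beta=\tau=I$ and $\nu=1$. The \emph{reduced cost} $\bar c(v)$ equals $c(v)$, except that for a heavy gap it is $2m+1$ instead of $2m+2$. Put
\[
\lambda(y)=\sum_vc(v),\qquad\psi(y)=\sum_v\bar c(v),\qquad\kappa=\frac{2m+2}{2m+1},
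\]
where the sums run over the gaps of $y$. For $g\in F$, the sum $\lambda(g)$ differs from $mN_0(g)+N_1(g)$ only through the two roots and the last gap. Hence
\begin{equation}\label{eq:lambda}
\lambda(g)=\|g\|+O(1).
\end{equation}
By Lemma~\ref{lem:local}, $\lambda$ and $\psi$ change by $O(1)$ along an edge. We extend them to the 2-skeleton $Y^2$ by giving each open cell the value at one of its vertices.

\section{Combing the cube complex}\label{sec:comb}

In this section we construct a 1-combing of $Y^2$ which is 1-tame for $\psi$. Its paths to vertices, read backwards, are sequences of reductions.

\subsection{Choosing the order of the reductions}
Fix a vertex $y$, and let $z$ be obtained from it by reductions. A gap of $z$ is \emph{overdrawn} if its reduced cost in $z$ is greater than in $y$. Reduced costs are nondecreasing in $\nu$. So by Lemma~\ref{lem:local}, the reduced cost of a gap can rise only when the gap is opened from $\tau=L$ or from $\tau=R$. Accordingly, an overdrawn gap is open, and we call it \emph{left} or \emph{right} overdrawn. Left overdrawn gaps precede right overdrawn ones. The table gives the following restrictions on their labels in $z$.
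\begin{itemize}
\item[(L)] A left overdrawn gap has $\nu=1$.
\item[(R)] A right overdrawn gap has $\beta=L$, or $(\beta,\nu)=(I,0)$, or $(\beta,\nu)=(R,1)$.
\end{itemize}
The cost of a heavy gap was lowered in order to exclude $(\beta,\nu)=(I,1)$ from (R).

\begin{lemma}\label{lem:order}
For every vertex $y$ there is a sequence of reductions from $y$ to $\epsilon$ in which no vertex has more than five overdrawn gaps.
\end{lemma}

\begin{proof}
Perform reductions in any order, subject to two rules. Do not open a gap with $\tau=L$ while there is a left overdrawn gap. Do not open a gap with $\tau=R$ while there are four right overdrawn gaps. Each reduction removes a caret, so it suffices to show that the process cannot stop at a vertex $z\ne\epsilon$.

Suppose that it does. A vertex with one foot has no open gaps, so the rules forbid nothing there. Hence $z$ has at least two feet. Every tree of $\Phi(z)$ other than the first and last is trivial, since its root could otherwise be opened. Call a leaf \emph{bare} if it is a trivial tree of $\Phi(z)$. The bare leaves are consecutive. In $T(z)$, a left leaf followed immediately by a right leaf forms a caret, and this caret could be deleted if both leaves were bare. Therefore, once a bare leaf is a left child in $T(z)$, so are all later bare leaves.

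We next find a bare left leaf $e$ which precedes all right overdrawn gaps. If the first tree is trivial, take the first leaf. Otherwise there is a left overdrawn gap $u$, and we take the leaf following $u$. This leaf is bare, because either the last tree is trivial or there are right overdrawn gaps, which are open and follow $u$. By (L), it is a left child in $T(z)$.

The last leaf of $T(z)$ is a right child, so it is not bare. Hence the last tree is nontrivial, and there are right overdrawn gaps $w_1<w_2<w_3<w_4$. All leaves between $w_1$ and $w_4$ are bare and follow $e$, so they are left children. Thus for every gap $w$ with $w_1\le w<w_4$, the caret $w^+$ lies in the right subtree of $w$ in $T(z)$.

In particular, neither $w_2$ nor $w_3$ has $\beta=L$. If one of them had $\beta=I$, the next caret would be interior too, giving $\nu=1$, contrary to (R). So both have $(\beta,\nu)=(R,1)$. But the leaf following $w_2$ is bare, so $\nu(w_2)=1$ means that $w_2^+$ is interior in $T(z)$. Since $w_3$ is $w_2^+$ or a descendant of it, $\beta(w_3)=I$. This is a contradiction.
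\end{proof}

\subsection{Extending the combing over the edges}

\begin{proposition}\label{prop:comb}
There is a 1-combing $\Theta$ of $Y^2$, based at $\epsilon$, which is 1-tame for $\psi$.
\end{proposition}

\begin{proof}
We describe the paths in the direction towards $\epsilon$. For each vertex choose a sequence as in Lemma~\ref{lem:order}, and traverse it at constant speed.

Consider an edge, given by a reduction from $y$ to $y'$. Every sequence of reductions from $y$ to $\epsilon$ consists of the same $n$ events: the opening of each caret of $\Phi(y)$ and the deletion of each caret of $T(y)$. Each event becomes possible once a fixed set of other events has occurred. An opening requires that the parent in $\Phi(y)$ has been opened. The deletion of $v$ requires that its children in $T(y)$ have been deleted, and that those of $v$ and the two endpoints of its interval which are carets of $\Phi(y)$ have been opened.

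A set $E$ of events which is closed under prerequisites determines a vertex $y(E)$. Unions of closed sets are closed, and if $E\subseteq E^*$ are closed then $y(E)$ reduces to $y(E^*)$. Two different reductions at a vertex involve disjoint feet, so they span a square.

Let $\emptyset=E_0\subset\dots\subset E_n$ be the chosen sequence for $y$. Let $\emptyset=E'_0\subset\dots\subset E'_n$ consist of the given edge followed by the chosen sequence for $y'$. Relative to $y$, each $y(E_i)$ has at most five overdrawn gaps, and each $y(E'_j)$ has at most six. The assignment
\[
H(i,j)=y(E_i\cup E'_j)
\]
extends to a map $H\colon[0,n]^2\to Y^2$ which sends each unit square into the square, edge or vertex spanned by the images of its corners. It sends the sides $i=n$ and $j=n$ to $\epsilon$. We claim that
\begin{equation}\label{eq:grid}
\psi(H(i^*,j^*))\le\psi(H(i,j))+C\qquad\text{for }i\le i^*,\ j\le j^* .
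\end{equation}

It is enough to consider integer points. Suppose that a gap $v$ has greater reduced cost in $H(i^*,j^*)$ than in $H(i,j)$. Then $v$ is opened between these two vertices. In $H(i,j)$ it is still a caret of $\Phi$, so by Lemma~\ref{lem:local} it has the same labels there as in $y$. Its opening belongs to $E_{i^*}$ or to $E'_{j^*}$; call this set $E$. The reduced cost of $v$ cannot rise between $y(E)$ and $H(i^*,j^*)$, so $v$ is overdrawn in $y(E)$. Hence there are at most eleven such gaps $v$, and \eqref{eq:grid} follows.

The given edge is the image of $\{0\}\times[0,1]$. Join $(0,s)$ by a straight segment to $(n,2ns)$ if $s\le\frac12$, and to $(2n(1-s),n)$ if $s\ge\frac12$. Both coordinates are nondecreasing along these segments. Their images under $H$ form a continuous family of paths to $\epsilon$, which for $s=0$ and $s=1$ are the chosen paths of $y$ and $y'$. Reversing all the paths gives $\Theta$, and \eqref{eq:grid} shows that it is 1-tame for $\psi$.
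\end{proof}

\section{A combing of $F$ with coefficient $4/3$}\label{sec:push}

The paths of $\Theta$ pass through vertices with arbitrarily many feet. We now move them into some $Y_K$ by merging feet. A merge can lower $\lambda$ by deleting a gap, and it can raise $\lambda$ by changing $\nu$ from $0$ to $1$. We avoid the first effect, and allow the second only at a sparse set of gaps.

Put $P=8m(2m+1)$ and $K=15(2P+2)+2$. For a vertex $y$, let $M_y$ consist of the open gaps with $\nu=1$, together with every $P$th one, counted from the left, of the open gaps with $\nu=0$.

Let $\sigma$ be a closed cell of $Y^2$, and let $y$ be its vertex with the most feet. Call a gap \emph{marked} if it lies in $M_z$ for some vertex $z$ of $\sigma$. Marked gaps are open in $y$. For a forest $S$ whose leaves are the feet of $y$, let $yS$ be the vertex obtained by merging as $S$ prescribes. Different forests give different vertices.

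\begin{definition}
A caret of $S$, or the corresponding merge, is \emph{safe} if the foot it produces is nonflat, and the image of that foot has a marked left endpoint and does not contain $1$. Let $Z_\sigma$ be the subcomplex of $Y$ spanned by the vertices $yS$ for which $S$ has at most $\dim\sigma$ unsafe carets.
\end{definition}

Clearly $\sigma\subseteq Z_\sigma$. If $\sigma'$ is a face of $\sigma$, its vertex with the most feet is obtained from $y$ by at most $\dim\sigma-\dim\sigma'$ merges, and a merge which is safe for $\sigma'$ is safe for $\sigma$. Thus $Z_{\sigma'}\subseteq Z_\sigma$.

\begin{lemma}\label{lem:band}
Every vertex $z$ of $Z_\sigma$ satisfies $\psi(y)-C\le\lambda(z)\le\kappa\psi(y)+C$.
\end{lemma}

\begin{proof}
Build $z$ from $y$ one merge at a time. There are at most two unsafe merges, and each changes at most two gaps. A safe merge reverses the opening of an interior caret. By Lemma~\ref{lem:local}, its only possible effect on the labels is to raise $\nu$ from $0$ to $1$ at the marked left endpoint of the new foot. This raises $\lambda$ by at most $2m$. In particular $\lambda(z)\ge\lambda(y)-C\ge\psi(y)-C$.

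Suppose that $y$ has $b$ heavy gaps, and $n$ open gaps with $\nu=0$. Then
\[
\lambda(y)=\psi(y)+b\qquad\text{and}\qquad\psi(y)\ge(2m+1)b+n .
\]
The cell $\sigma$ has at most four vertices, each differing from $y$ in boundedly many gaps. So at most $4n/P+C$ marked gaps have $\nu=0$ in $y$. Therefore
\[
\lambda(z)\le\psi(y)+b+\frac{8mn}{P}+C=\psi(y)+\frac{(2m+1)b+n}{2m+1}+C\le\kappa\psi(y)+C.\qedhere
\]
\end{proof}

The next proof adapts the usual argument for the finiteness properties of $F$; see \cite{Zar}. We use the Morse lemma of Bestvina and Brady \cite{BB}. It says that if a function on a cube complex is affine on cubes, nonconstant on edges and integral on vertices, then each sublevel complex is obtained from the previous one, up to homotopy, by coning off the descending links of the new vertices.

\begin{lemma}\label{lem:connected}
The complex $Z_\sigma\cap Y_K$ is nonempty, connected and simply connected.
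\end{lemma}

\begin{proof}
First filter $Z_\sigma$ by the number of carets of $S$. The descending link of $yS\ne y$ is the simplex on the root carets of $S$, so $Z_\sigma$ is contractible. Now filter $Z_\sigma$ by the number of feet. It suffices to show that the descending link of a vertex $yS$ with more than $K$ feet is nonempty, connected and simply connected.

We claim that such a vertex admits at least $13$ safe merges. Among the trees of $S$ other than the first and last, there are $15$ disjoint blocks of $2P+2$ consecutive trees. At least $13$ blocks contain no unsafe caret. We find a safe merge in each of these.

If one of the first $2P+1$ trees of the block is nontrivial, then its root is safe, and hence so is its merge with the next tree. Otherwise these trees are feet of $y$. Consider the left endpoints of the first $2P$ of them, with their labels in $y$, and the $2P$ merges beginning at these endpoints. If at least $P$ of the endpoints have $\nu=0$, then one with $\nu=0$ is marked. Its merge is safe, since a flat result would be an interior caret of $T(y)$ and would force $\nu=1$. Otherwise two consecutive endpoints have $\nu=1$, so both are marked. Their two merges share a foot, so they cannot both give flat feet, and one of them is safe. This proves the claim.

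The simplices of the descending link are the sets of disjoint merges which keep the number of unsafe carets at most $\dim\sigma$. A merge shares a foot with at most three merges, itself included. So for any four vertices of the link there is a safe merge disjoint from all of them, and the subcomplex they span lies in its star. It follows that the link is connected, and that any three consecutive edges of a loop can be replaced, up to homotopy, by two. Hence the link is simply connected.
\end{proof}

\begin{proposition}\label{prop:YK}
The 2-skeleton of $Y_K$ has a 1-combing, based at $\epsilon$, which is $\kappa$-tame for $\lambda$.
\end{proposition}

\begin{proof}
Using Lemma~\ref{lem:connected} and induction on dimension, extend the identity of $Y_K^2$ to a cellular map $r\colon Y^2\to Y_K^2$ with $r(\sigma)\subseteq Z_\sigma$ for every cell $\sigma$. By Lemma~\ref{lem:band},
\[
\psi-C\le\lambda\circ r\le\kappa\psi+C .
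\]
The restriction of $r\circ\Theta$ to $Y_K^1\times[0,1]$ is a 1-combing. If $y'$ precedes $y$ on a path of $\Theta$, then Proposition~\ref{prop:comb} gives
\[
\lambda(r(y'))\le\kappa\psi(y')+C\le\kappa\psi(y)+C\le\kappa\lambda(r(y))+C.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:F}
The Cayley complex of the standard presentation of $F$ has a 1-combing with radial tameness function $\rho(q)=\frac43q+C$, for some constant $C$.
\end{theorem}

\begin{proof}
Take $m=1$, so that $\kappa=\frac43$. Combine Proposition~\ref{prop:YK}, equation \eqref{eq:lambda} and Lemma~\ref{lem:transfer}.
\end{proof}

\begin{theorem}\label{thm:Fother}
For every $\delta>0$, some finite presentation of $F$ has a 1-combing with radial tameness function $\rho(q)=(1+\delta)q+C$.
\end{theorem}

\begin{proof}
For $m\ge2$ let $A=\{g\ne\epsilon:\|g\|\le m^2\}$. A word of least weight can be cut into pieces of weight at most $m^2$, all but the last having weight greater than $m^2-m$. Hence
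\[
(m^2-m)(l_A(g)-1)\le\|g\|\le m^2\,l_A(g).
\]
Proposition~\ref{prop:YK}, equation \eqref{eq:lambda} and Lemma~\ref{lem:transfer} give the coefficient $\frac{2m+2}{2m+1}\cdot\frac{m}{m-1}$, which tends to $1$ as $m\to\infty$.
\end{proof}

\section{Optimal combings for $BS(1,p)$}\label{sec:BS}

\begin{theorem}\label{thm:BS}
Let $p\ge2$.
\begin{enumerate}
\item The standard presentation of $BS(1,p)$, on $A=\{a,t\}$, has a 1-combing with radial tameness function $\rho(q)=\frac{p+3}4q+C$.
\item Every finite presentation of $BS(1,p)$ on $A'=\{a\}\cup\{a^it:|i|<p\}$ has a 1-combing with radial tameness function $\rho(q)=q+C$.
\end{enumerate}
\end{theorem}

Put $\mu=(p-1)/2$, so that $\frac{p+3}4=1+\frac\mu2$. For real $h$ write $h^+=\max\{h,0\}$ and $h^-=\max\{-h,0\}$. For $x\in\Z[1/p]$, let $W(x)$ be the least value of $\sum|d_j|$ over all finite expansions $x=\sum d_jp^j$ with integer digits. Then $W$ is subadditive and $W(px)=W(-x)=W(x)$. A minimal expansion has all $|d_j|<p$, since carrying lowers the sum.

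Minimal expansions are described exactly in \cite{Nathanson}, and geodesics over $A$ in \cite{EH,TW}. We need only the estimates in the next two lemmas, which we prove directly.

\begin{lemma}\label{lem:digits}
\begin{enumerate}
\item $W(x)=W(\lfloor x\rfloor)+W(x-\lfloor x\rfloor)+O(1)$.
\item If $n\ge0$ and $k$ is an integer with $|k|\le p^n$, then $W(k)\le\mu n+C$.
\item For each integer $n\ge2$ there is an integer $k_n$ with $p^{n-3}\le k_n<p^n$ and $W(k_n)\ge\mu(n-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a minimal expansion, $|\sum_{j<0}d_jp^j|<1$. So the integer $\sum_{j\ge0}d_jp^j$ differs from $\lfloor x\rfloor$ by at most $1$, and the assertion follows from subadditivity.

(2) Every residue modulo $p^2$ has the form $d_0+d_1p$ with $|d_0|+|d_1|\le p-1$. To see this, choose $|d_0|,|d_1|\le p/2$. If both equal $p/2$, change the sign of $d_0$; this changes $d_1$ by $1$, so we may take $|d_1|=p/2-1$. Now subtract such a representative from $k$ and divide by $p^2$. After $\lceil n/2\rceil$ repetitions a bounded integer remains.

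(3) For integers $k$ and $0\le r<p$, considering the lowest digit gives
\[
W(pk+r)=\min\{r+W(k),\ p-r+W(k+1)\}\ge W(k)+\min\{r,p-1-r\}.
\]
Let $b=\lfloor\frac{p-1}2\rfloor p+\lfloor\frac p2\rfloor$. We claim that $W(p^2k+b)\ge W(k)+p-1$. For odd $p$, apply the displayed inequality twice. For even $p$, apply it to both terms on the right of
\[
W(p^2k+b)=\tfrac p2+\min\{W(pk+\tfrac p2-1),\,W(pk+\tfrac p2)\}.
\]
Now take $k_n=b\sum_{0\le i<\lfloor n/2\rfloor}p^{2i}$.
\end{proof}

Write the elements of $BS(1,p)$ as pairs $(x,h)\in\Z[1/p]\times\Z$, with $(x,h)a=(x+p^h,h)$ and $(x,h)t=(x,h+1)$. The standard Cayley complex is $X=\R\times\TT$ for a tree $\TT$; see \cite[Section 6]{CHST}. The vertices of $\TT$ at height $h$ are the cosets $x+p^h\Z$, and the element $(x,h)$ is the point $(x,\,x+p^h\Z)$. Let $|z|$ be the distance from the base vertex $z_0=\Z$ to $z\in\TT$. The geodesic from $z_0$ to a point $z$ of height $h$ descends to some height $u$ and then ascends, so $|z|=h-2u$. For a point $y=(r,z)\in X$ of height $h$, put
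\[
e(y)=(\log_p|r|-h^+)^+,\qquad D(y)=|z|+2e(y),
\]
with $e(y)=0$ when $r=0$.

\begin{lemma}\label{lem:BSlength}
For $g=(x,h)$ we have $l_A(g)=D(g)+W(x)+O(1)$ and $l_{A'}(g)=D(g)+O(1)$.
\end{lemma}

\begin{proof}
Here $u$ is the largest integer with $u\le\min\{0,h\}$ and $x\in p^u\Z$. Let $v=h^++\lceil e(g)\rceil$, so that $|x|\le p^v$. The shortest walk in $\Z$ from $0$ to $h$ which covers $[u,v]$ has length $2(v-u)-|h|=D(g)+O(1)$.

A minimal expansion of $x$ has no nonzero digit below position $u$. Its part $\sum_{j\ge v}d_jp^j$ has absolute value less than $2p^v$, so it can be replaced by a single digit $0$ or $\pm1$ in position $v$. Inserting the digits along the walk gives both upper bounds, since over $A'$ the digit $d_j$ can be absorbed into a step between heights $j$ and $j+1$.

Conversely, suppose that the heights visited by a word for $g$ fill $[u',v']$. Then $u'\le u$, and the word has length $2(v'-u')-|h|+s$ for some $s\ge0$. It yields an expansion $x=\sum_{j\le v'}d_jp^j$.

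Over $A'$, at most $s+2$ letters contribute to each digit, so $|x|\le(s+2)p^{v'+1}$. Hence $2(v-v')\le s+C$, as required.

Over $A$ we have $\sum|d_j|\le s$. After carrying, we may assume that $|d_j|<p$ for $j<v'$. Let $d=d_{v'}$. Both $v-v'$ and $W(d)$ are at most $C\log(|d|+2)$, so $2(v-v')+W(d)\le|d|+C$. Hence $2(v-v')+W(x)\le s+C$, as required.
\end{proof}

The combing in \cite{CHST} makes its horizontal move at the lowest height. We instead make it first or last, according to the sign of the final height.

\begin{proof}[Proof of Theorem~\ref{thm:BS}]
Let $y=(r,z)$ have height $h$, and put $k=\lfloor h\rfloor$. Let $x+p^k\Z$, with $0\le x<p^k$, be the vertex of $\TT$ at or just below $z$. Define
\[
\lo(y)=W(x),\qquad\hi(y)=W(\lfloor r/p^k\rfloor),\qquad f=D+\lo+\hi .
\]
By Lemmas~\ref{lem:digits}(1) and~\ref{lem:BSlength}, $f(y)=l_A(g)+O(1)$ and $D(y)=l_{A'}(g)+O(1)$ for every vertex $g$ of a cell containing $y$. Lemma~\ref{lem:digits} also gives
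\begin{equation}\label{eq:hi1}
\hi(y)\le\mu\,(e(y)+h^-)+C .
\end{equation}
If $y'$ has height $h'$ and the same real coordinate as $y$, the same lemma gives
\begin{equation}\label{eq:hi2}
\hi(y')\le\hi(y)+\mu\,(h-h')^++C .
\end{equation}

For a point $(r,z)$ of height $h$, put $s=\min\{1,h^-\}$. Comb this point along the three legs
\[
(0,z_0)\longrightarrow(sr,z_0)\longrightarrow(sr,z)\longrightarrow(r,z).
\]
Each leg is a geodesic in one factor, traversed at constant speed in a third of the time. This defines a weak 1-combing. If $s>0$, the whole path has height at most $0$. If the third leg is not constant, its height is greater than $-1$.

The distance from $z_0$ and the function $e$ are nondecreasing along each path. So the combing is 1-tame for $D$, and Lemma~\ref{lem:transfer} proves (2).

Now let $y'$ precede $y$ on a combing path, and let $h'$ and $h$ be their heights. The function $\lo$ vanishes while the path descends. While it ascends, the earlier representatives $x$ are truncations of the later ones. So $\lo(y')\le\lo(y)+C$ by Lemma~\ref{lem:digits}(1). We claim that
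\begin{equation}\label{eq:claim}
\hi(y')\le\hi(y)+\tfrac\mu2D(y)+C .
\end{equation}
This is trivial if the real coordinate of $y'$ is zero. If $h'\ge-1$, it follows from \eqref{eq:hi1}, since $e(y')\le e(y)\le D(y)/2$.

In the remaining case $y'$ is on the second leg and $s>0$, so $h\le0$. Let $u\le h'$ be the lowest height on the path up to $y$. Then $D(y)=h-2u+2e(y)$. If $y$ is on the second leg, then $(h-h')^+\le h-u\le D(y)/2$, and we apply \eqref{eq:hi2}. Otherwise $h>-1$, and \eqref{eq:hi1} gives $\hi(y')\le\mu(e(y)-u)+C\le\frac\mu2D(y)+C$. This proves \eqref{eq:claim}.

Adding the estimates for $D$, $\lo$ and $\hi$ gives $f(y')\le(1+\frac\mu2)f(y)+C$. Lemma~\ref{lem:transfer} now proves (1).
\end{proof}

\section{Lower bounds for the coefficients}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $\rho$ be a radial tameness function for any 1-combing of the standard Cayley complex of $G$. Then for all rational $q\ge0$:
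\begin{enumerate}
\item $\rho(q)\ge\frac43q-C$ if $G=F$;
\item $\rho(q)\ge\frac{p+3}4q-C$ if $G=BS(1,p)$ with $p\ge2$.
\end{enumerate}
The constant $C$ depends only on $G$.
\end{theorem}

As in \cite{BelkBux}, the loop for $F$ expresses the commutation of two distant carets. The new feature is the string of interior carets placed between them. The loop for $BS(1,p)$ is the one used in \cite[Theorem 7.1]{CHST}.

\begin{proof}
(1) Take $m=1$, and put $x_{j+1}=x_0^{-j}x_1x_0^j$. We name the carets of a range tree by their intervals. Let
\[
J=[\tfrac12,\tfrac58],\qquad J_i=[\tfrac34-2^{-i-1},\tfrac34]\quad(i\ge1).
\]
Thus $J$ is the left half of $J_1$, and $J_{i+1}$ is the right half of $J_i$. For $n\ge1$, the range tree of $g_n=x_1x_2\cdots x_n$ has the carets $[0,1]$, $[\frac12,1]$ and $J_1,\dots,J_n$. The range trees of
\[
g_nx_{n+1},\qquad g_nx_1,\qquad g_nx_{n+1}x_1=g_nx_1x_{n+2}
\]
are obtained by adding $J_{n+1}$, adding $J$, and adding both, respectively. In the domain trees of these four elements, every caret is on the right side.

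Let $\gamma$ be the loop at $g_n$ labelled $x_{n+1}x_1x_{n+2}^{-1}x_1^{-1}$, written out in $x_0$ and $x_1$. Each of its vertices is one of the four elements above multiplied by $x_0^{-j}$, with $0\le j\le n+1$. Such a multiplication does not change the range tree, and it creates no interior caret in the domain tree. So each vertex of $\gamma$ has at most $n+4$ gaps, each of cost at most $3$. Its length is therefore at most $3n+12$.

Let $\alpha(g)$ and $\alpha'(g)$ be the indicators of the conditions that $J$ and $J_{n+1}$, respectively, are carets of $T(g)$. Define a 1-cochain $\omega$ by giving the edge from $g$ to $g'$ the value
\[
\tfrac12\bigl(\alpha(g)+\alpha(g')\bigr)\bigl(\alpha'(g')-\alpha'(g)\bigr).
\]
It vanishes on any loop on which $\alpha$ or $\alpha'$ is constant. Along $\gamma$, the pair $(\alpha,\alpha')$ runs through $(0,0)$, $(0,1)$, $(1,1)$, $(1,0)$, $(0,0)$, so $\omega(\gamma)=-1$. Hence every 2-chain bounded by $\gamma$ contains a cell on whose boundary neither $\alpha$ nor $\alpha'$ is constant.

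Let $g$ be a vertex of such a cell. The vertices of the cell lie on a path of bounded length in $Y$. A caret enters or leaves $T$ only when its gap is open. So this path contains a vertex $y$ at which the midpoint of $J$ is open, and a vertex $y'$ at which the midpoint of $J_{n+1}$ is open. The midpoints of $J_1,\dots,J_n$ lie between these two points. At $y$, none of them is a gap with $\tau=L$. At $y'$, all of them are gaps with $\beta=I$, $\nu=1$ and $\tau\ne R$. By Lemma~\ref{lem:local}, each edge of $Y$ affects at most two gaps. So all but boundedly many of these $n$ points are heavy gaps of $g$, and $l(g)\ge4n-C$ by \eqref{eq:lambda}.

For large $q$, apply Lemma~\ref{lem:fill} with $n=\lfloor(q-13)/3\rfloor$. It gives $\max\{q,\rho(q)\}\ge\frac43q-C$, and hence $\rho(q)\ge\frac43q-C$ once $q>3C$. Enlarging $C$ covers the remaining values of $q$.

(2) Let $\gamma$ be the loop at $\epsilon$ labelled $t^nat^{-n}at^na^{-1}t^{-n}a^{-1}$, where $n\ge2$. Its vertices have length at most $2n+2$. Consider the strip of $X$ over the edge of $\TT$ from $\Z$ to $p\Z$. The loop crosses this strip exactly twice, at real coordinates $0$ and $p^n$. Each $t$-edge of the strip lies on exactly two 2-cells, which are adjacent in the strip. So every 2-chain bounded by $\gamma$ contains all cells of the strip between the two crossings. In particular it has the vertex $a^{k_n}$, where $k_n$ is as in Lemma~\ref{lem:digits}(3). By Lemma~\ref{lem:BSlength},
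\[
l_A(a^{k_n})\ge(2+\mu)n-C .
\]
Apply Lemma~\ref{lem:fill} with $n=\lfloor(q-3)/2\rfloor$, and conclude as in (1).
\end{proof}

\end{document}
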